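# Likelihood Ratio Confidence Sets in Threshold Regression with a Fixed Threshold Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard confidence set for a regression threshold uses critical values derived for a vanishing threshold effect. Hansen (2000) showed that it is asymptotically conservative for a fixed effect when the errors are normal and the regressors are strictly exogenous, and left open whether either condition can be dropped. We answer both questions. With strictly exogenous regressors, the result holds for all designs and levels if and only if the errors are strictly sub-Gaussian. Over all error distributions, the worst-case limiting coverage at critical value $c$ is exactly $\{c/(c+4)\}^2$, which is 41.9% for a nominal 95% set. With predetermined regressors, the worst-case coverage is zero even for normal errors. The guarantees of the exogenous case are restored if the threshold variable does not cluster at the threshold, as in Gaussian threshold autoregressions. We also treat the heteroskedasticity-adjusted statistic and give a modified statistic for which the usual critical values do not require sub-Gaussian errors.

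**Keywords:** Confidence Sets; Marked Empirical Processes; Maximal Inequalities; Predetermined Regressors; Threshold Regression.

**JEL Classification:** C12; C22; C24.

## 1 Introduction

Many economic relationships change when an observed variable crosses a critical level. Examples include regimes in time series (Tong, 1990), convergence clubs in growth (Durlauf and Johnson, 1995), and tipping in neighborhood composition (Card, Mas and Rothstein, 2008). The location of the threshold is often the parameter of main interest, so reliable confidence sets for it are needed.

Inference on the threshold is nonstandard. When the difference between the regimes is fixed, the least squares estimator converges at rate $n$ to a functional of a compound Poisson process, whose law depends on the distributions of the regressors and errors (Chan, 1993). Hansen (2000) obtained a pivotal limit by letting the threshold effect shrink with the sample size. His likelihood ratio statistic then has limiting distribution function $(1-e^{-c/2})^2$, and inverting it has become the standard procedure.

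To justify this procedure for effects that are not small, Hansen (2000, Theorem 3) proved that it is asymptotically conservative for a fixed effect. That theorem requires i.i.d. normal errors that are independent of the entire regressor sequence. He left open whether it extends to non-normal errors or to regressors that are not strictly exogenous. The second restriction excludes every threshold autoregression. To our knowledge, neither question has been settled.

In this paper, we settle both under Hansen's regularity conditions. The table shows the worst-case limiting coverage at critical value $c$ when the errors are i.i.d.

| Regressors | Errors | Worst-case coverage | At $c=7.35$ |
|---|---|---|---|
| Strictly exogenous | Strictly sub-Gaussian | $(1-e^{-c/2})^2$ | 0.950 |
| Strictly exogenous | Unrestricted | $\{c/(c+4)\}^2$ | 0.419 |
| Predetermined | Normal | $0$ | 0 |
| Predetermined, no clustering | Strictly sub-Gaussian | at least $(1-e^{-c/2})^2$ | at least 0.950 |

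The class of errors in the first row cannot be enlarged. Moreover, any skewness or positive excess kurtosis causes undercoverage at every nominal level for some design.

The main difficulty is that the statistic accumulates observations in the order of the threshold variable, whereas the errors are martingale differences in the order of time. Under strict exogeneity we can condition on the first ordering. Coverage then reduces to a boundary-crossing problem for weighted sums, and we show that every finite sequence of weights can be produced by an admissible stationary design. With predetermined regressors, the ordering can respond to past errors and can place all favorable observations first. A condition on pairs of observations rules this out.

We consider two extensions. The first gives an exact criterion for a given data-generating process. It implies that the heteroskedasticity-adjusted statistic can fail even with conditionally normal errors. The second modifies the statistic so that the usual critical values are valid for every error distribution in our class.

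Our results complement several strands of work. Siegmund (1988) studies likelihood ratio confidence sets for parametric change points. Gonzalo and Wolf (2005), Li and Ling (2012), and Yu (2012) develop other procedures for fixed effects, based respectively on subsampling, simulation of the limit, and parametric likelihoods. Enders, Falk and Siklos (2007) and Donayre, Eo and Morley (2018) examine coverage by simulation, and Hidalgo, Lee and Seo (2019) allow the regression function to be continuous at the threshold. We instead characterize the coverage of the original procedure. The maximal inequalities we use are classical. Our contribution is the reduction to them, the designs that attain the bounds, and the resulting necessary and sufficient conditions.

Section 2 sets up the problem, Section 3 gives the main results, and Section 4 reports critical values. Section 5 contains the extensions and Section 6 concludes. All proofs are in the Appendix.

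**Notation.** We write $|\cdot|$ for the Euclidean norm, $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$, and $\psi(u-)$ for a left limit. Matrix inequalities refer to positive definiteness. The constant $C$ may change from line to line.

## 2 Inference Framework

We observe $(y_t,x_t,q_t)$, $t=1,\dots,n$, from

$$
y_t=x_t'\beta+x_t'\delta\,\mathbf 1\{q_t\le\gamma_0\}+e_t ,
$$

where $\gamma_0$ is interior to a compact interval $\Gamma$. Let $X_t(\gamma)=(x_t',x_t'\mathbf 1\{q_t\le\gamma\})'$ and $\theta_0=(\beta',\delta')'$. Define

$$
S_n(\theta,\gamma)=\sum_{t=1}^n\{y_t-X_t(\gamma)'\theta\}^2,\qquad S_n(\gamma)=\min_\theta S_n(\theta,\gamma).
$$

Let $\hat\theta(\gamma)$ attain this minimum, and let $\hat\gamma$ minimize $S_n(\gamma)$ over $\Gamma$. The statistic and confidence set are

$$
LR_n(\gamma)=n\,\frac{S_n(\gamma)-S_n(\hat\gamma)}{S_n(\hat\gamma)},\qquad
\mathcal C_n(c)=\{\gamma\in\Gamma:LR_n(\gamma)\le c\}.
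$$

Let $f$ be the density of $q_t$. Put $M=\mathbb E[x_tx_t']$, $M(\gamma)=\mathbb E[x_tx_t'\mathbf 1\{q_t\le\gamma\}]$, $D(\gamma)=\mathbb E[x_tx_t'\mid q_t=\gamma]$, and $V(\gamma)=\mathbb E[x_tx_t'e_t^2\mid q_t=\gamma]$. Let $\mathcal F_{t-1}$ be generated by $(x_s,q_s,e_{s-1})$, $s\le t$. The following conditions are those of Hansen (2000, Assumption 1), with the threshold effect held fixed.

**Assumption 1 (Regularity).**

(i) $(x_t,q_t,e_t)$ is strictly stationary, ergodic and $\rho$-mixing, with $\sum_j\rho_j^{1/2}<\infty$.

(ii) $\mathbb E[e_t\mid\mathcal F_{t-1}]=0$ and $\sigma^2=\mathbb Ee_t^2\in(0,\infty)$.

(iii) $|x_t|^4$ and $|x_te_t|^4$ are integrable. Their conditional means given $q_t=\gamma$, and $f(\gamma)$, are bounded on $\Gamma$.

(iv) $f$, $D$ and $V$ are continuous at $\gamma_0$.

(v) $\delta$ does not depend on $n$, and $f(\gamma_0)$, $\delta'D(\gamma_0)\delta$ and $\delta'V(\gamma_0)\delta$ are positive.

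(vi) $M>M(\gamma)>0$ for all $\gamma\in\Gamma$.

**Assumption 2 (I.i.d. errors).** The variable $\varepsilon_t=e_t/\sigma$ is independent of $\mathcal F_{t-1}$. Its distribution $F$ has mean zero, variance one, and a finite fourth moment.

These assumptions allow predetermined regressors. We call the regressors *strictly exogenous* if the sequences $\{e_t\}$ and $\{(x_t,q_t)\}$ are independent. For strictly exogenous regressors and normal $F$, Hansen's theorem states that

$$
\liminf_{n\to\infty}\mathbb P\{\gamma_0\in\mathcal C_n(c)\}\ge(1-e^{-c/2})^2 \tag{2.1}
$$

for every $c>0$. Our question is when (2.1) continues to hold.

We first remove the effect of estimating the slopes. Let $\Delta(\gamma)=(\gamma\wedge\gamma_0,\gamma\vee\gamma_0]$, $\varepsilon_t=e_t/\sigma$, and $d_t=x_t'\delta/\sigma$. Set $z_t=d_t$ if $q_t>\gamma_0$ and $z_t=-d_t$ otherwise. Define the marked empirical process

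$$
R_n(\gamma)=\sum_{t=1}^n\left(z_t\varepsilon_t-z_t^2/2\right)\mathbf 1\{q_t\in\Delta(\gamma)\}.
$$

**Proposition 1.** *Under Assumption 1,*

$$
LR_n(\gamma_0)=2\sup_{\gamma\in\Gamma}R_n(\gamma)+o_p(1).
$$

*Moreover, $\sup\{|\gamma-\gamma_0|:\gamma\in\mathcal C_n(c)\}=O_p(n^{-1})$ for every $c>0$.*

Reductions of this kind appear in Chan (1993) and Hansen (2000). We include a proof because we need the result under Assumption 1 alone.

## 3 Asymptotic Theory

We begin with strictly exogenous regressors. For i.i.d. $\varepsilon_j\sim F$ and $u>0$, define

$$
\psi_F(u)=\sup_{m\ge1}\ \sup_{z_1,\dots,z_m\in\mathbb R}\
\mathbb P\left\{\max_{k\le m}\sum_{j=1}^k\left(z_j\varepsilon_j-z_j^2/2\right)>u\right\}, \tag{3.1}
$$

where the weights $z_j$ are nonrandom. Let $\mathcal P(F)$ be the class of processes that satisfy Assumptions 1 and 2 with error distribution $F$ and strictly exogenous regressors.

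**Theorem 3.1.** *Fix $F$ as in Assumption 2 and $c>0$.*

*(i) Every process in $\mathcal P(F)$ satisfies*
$$\liminf_n\mathbb P\{\gamma_0\in\mathcal C_n(c)\}\ge\{1-\psi_F((c/2)-)\}^2.$$

*(ii) For every $\zeta>0$, some process in $\mathcal P(F)$ satisfies*
$$\limsup_n\mathbb P\{\gamma_0\in\mathcal C_n(c)\}\le\{1-\psi_F(c/2)\}^2+\zeta.$$

The worst-case coverage is therefore $\{1-\psi_F(c/2)\}^2$ whenever the monotone function $\psi_F$ is continuous at $c/2$. To describe this function, let

$$
s_F=\inf\left\{s>0:\ \mathbb Ee^{\lambda\varepsilon}\le e^{s\lambda^2/2}\text{ for all }\lambda\in\mathbb R\right\}\in[1,\infty],
$$

with $1/\infty=0$. The distribution $F$ is *strictly sub-Gaussian* if $s_F=1$ (Buldygin and Kozachenko, 2000). The normal, uniform and symmetric two-point distributions have this property.

**Theorem 3.2.** *Let $F$ be as in Assumption 2.*

*(i) For every $u>0$, $\ e^{-u}\le\psi_F(u)\le\min\{e^{-u/s_F},\,2/(2+u)\}$.*

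*(ii) As $u\to\infty$, $\ u^{-1}\log\psi_F(u)\to-1/s_F$.*

*(iii) If $\mathbb E\varepsilon^3\ne0$ or $\mathbb E\varepsilon^4>3$, then $\psi_F(u)>e^{-u}$ for every $u>0$.*

*(iv) For every $u>0$, $\ \sup_F\psi_F(u)=2/(2+u)$. The supremum is unchanged if $F$ is restricted to two-point distributions.*

Combining the two theorems answers the question about non-normal errors.

**Corollary 1.**

*(i) Inequality (2.1) holds for all $c>0$ and all processes in $\mathcal P(F)$ if and only if $F$ is strictly sub-Gaussian.*

*(ii) If $F$ has nonzero skewness or positive excess kurtosis, then for every $c>0$ some process in $\mathcal P(F)$ violates (2.1).*

*(iii) For every $c>0$,*
$$
\inf_F\ \inf_{\mathbb P\in\mathcal P(F)}\ \liminf_n\mathbb P\{\gamma_0\in\mathcal C_n(c)\}=\left(\frac{c}{c+4}\right)^2 .
$$

Part (ii) covers Laplace errors, logistic errors, and Student errors with more than four degrees of freedom.

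**Remark 1.** The least favorable designs in Theorem 3.1 are serially dependent, but undercoverage also occurs under random sampling. Take $x_t=1$ and i.i.d. uniform $q_t$. For $b>0$ with $b^2>c\vee1$, let $\delta=\sigma b$, and let $\varepsilon_t$ equal $\pm b$ with probability $1/(2b^2)$ each and zero otherwise. On each side of $\gamma_0$, the nearest observation has mark $b^2/2$ with probability $1/(2b^2)$. By Proposition 1, the limiting coverage is at most $\{1-1/(2b^2)\}^2$. For a nominal 95% set, this bound approaches 0.869 as $b^2\downarrow c$.

We next turn to predetermined regressors. Here normality gives no protection, and no fixed critical value is valid.

**Theorem 3.3.** *Fix $c,\zeta,\sigma>0$ and a scalar $\delta\ne0$. There is a process satisfying Assumptions 1 and 2, with $x_t=1$ and i.i.d. $N(0,\sigma^2)$ errors, for which*
$$\limsup_n\mathbb P\{\gamma_0\in\mathcal C_n(c)\}\le\zeta .$$

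In the construction, a value of $q_t$ close to $\gamma_0$ is followed by a run of nearby values whose positions depend on past errors. The run becomes sorted so that all positive marks come first. The gain from sorting a run of fixed length vanishes as $\delta\to0$, which is why it does not appear under a shrinking effect. The next condition excludes such runs.

**Assumption 3 (No clustering).** For each $j\ge1$, as $h\downarrow0$,
$$\mathbb P\{|q_t-\gamma_0|\le h,\ |q_{t+j}-\gamma_0|\le h\}=o(h).$$

**Theorem 3.4.** *Under Assumptions 1–3, for every $c>0$,*

$$
\liminf_n\mathbb P\{\gamma_0\in\mathcal C_n(c)\}\ge\{1-\psi_F((c/2)-)\}^2\ge\left(\frac c{c+4}\right)^2 .
$$

*In particular, (2.1) holds if $F$ is strictly sub-Gaussian.*

Suppose $q_t$ is a lag of $y_t$ and $F$ has a bounded density. Then $(q_t,q_{t+j})$ has a bounded density, so Assumption 3 holds. Hansen's conclusion therefore extends to every Gaussian threshold autoregression that satisfies Assumption 1.

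## 4 Computation of Critical Values

For confidence level $p$, the usual critical value is $c_p=-2\log(1-\sqrt p)$. By Corollary 1(iii), the smallest constant that is valid for all error distributions and strictly exogenous designs is

$$
c_p^*=\frac{4\sqrt p}{1-\sqrt p}.
$$

By Theorem 3.4, it is also valid for predetermined regressors without clustering. The following entries are evaluations of the formulas above.

| $p$ | $c_p$ | Worst-case coverage at $c_p$ | Upper bound in Remark 1 | $c_p^*$ |
|---|---|---|---|---|
| 0.90 | 5.94 | 0.357 | 0.839 | 73.9 |
| 0.95 | 7.35 | 0.419 | 0.869 | 154.0 |
| 0.99 | 10.59 | 0.527 | 0.908 | 794.0 |

If it is known that $s_F\le s$, Theorem 3.2(i) allows the critical value $s\,c_p$. All these choices give sets of diameter $O_p(n^{-1})$ by Proposition 1. The size of $c_p^*$ nevertheless suggests modifying the statistic, as we do in Section 5.2.

## 5 Extensions

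The preceding results concern worst cases over designs. We now consider a single data-generating process, allowing heteroskedasticity, and then construct a statistic that is robust to the error distribution.

### 5.1 Inference under Heteroskedasticity

We replace Assumption 2 by the following condition.

**Assumption 4 (Continuity).** As $\gamma\to\gamma_0$, the conditional law of $(x_t,\varepsilon_t)$ given $q_t=\gamma$ converges weakly to a law $\nu$.

Let $(x,\varepsilon)\sim\nu$, $d=x'\delta/\sigma$, and $\xi_\pm=\pm d\varepsilon-d^2/2$. Let $L_+$ and $L_-$ be the suprema of independent random walks that start at zero and have increments distributed as $\xi_+$ and $\xi_-$.

**Theorem 5.1.** *Under Assumptions 1, 3 and 4, $LR_n(\gamma_0)\xrightarrow{d}2(L_+\vee L_-)$. If $\hat\eta^2\xrightarrow{p}\eta^2>0$, then*

$$
\liminf_n\mathbb P\{LR_n(\gamma_0)/\hat\eta^2\le c\}\ge(1-e^{-c/2})^2 \tag{5.1}
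$$

*holds for all $c>0$ if and only if $\mathbb Ee^{\xi_+/\eta^2}\le1$ and $\mathbb Ee^{\xi_-/\eta^2}\le1$. Otherwise, (5.1) fails for all sufficiently large $c$.*

The limit has the form found by Chan (1993). The unadjusted statistic corresponds to $\eta^2=1$. Hansen's adjustment for heteroskedasticity uses

$$
\eta^2=\frac{\delta'V(\gamma_0)\delta}{\sigma^2\,\delta'D(\gamma_0)\delta}=\frac{\mathbb E[d^2\varepsilon^2]}{\mathbb E[d^2]}. \tag{5.2}
$$

**Corollary 2.** *In Theorem 5.1, let $\eta^2$ be given by (5.2), and suppose that $\varepsilon\mid x\sim N(0,v(x))$ under $\nu$. Then (5.1) holds for all $c>0$ if and only if $v(x)$ is almost surely constant on $\{x'\delta\ne0\}$.*

### 5.2 A Robust Statistic

We modify the marks using an influence function of Catoni (2012); see also Wang and Ramdas (2023) for its use with maximal inequalities. Let

$$
\chi(s)=-\log(1-s+s^2/2),\qquad \lambda(z)=\frac z{1+z^2},\qquad
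g(z,\varepsilon)=\chi\{\lambda(z)\varepsilon\}-\frac{\lambda(z)^2}2 .
$$

For fixed $\varepsilon$, we have $g(z,\varepsilon)=z\varepsilon-z^2/2+O(z^3)$ as $z\to0$, so the original marks are recovered for small effects.

Write $\hat\theta=\hat\theta(\hat\gamma)=(\hat\beta',\hat\delta')'$ and $\hat\sigma^2=S_n(\hat\gamma)/n$. For a candidate $\gamma$, let $\hat\varepsilon_t(\gamma)=\{y_t-X_t(\gamma)'\hat\theta\}/\hat\sigma$. Let $\hat z_t(\gamma)$ equal $x_t'\hat\delta/\hat\sigma$ if $q_t>\gamma$, and its negative otherwise. Define

$$
T_n(\gamma)=2\sup_{\gamma'\in\Gamma}\sum_{t=1}^n g\{\hat z_t(\gamma),\hat\varepsilon_t(\gamma)\}\,
\mathbf 1\{\gamma\wedge\gamma'<q_t\le\gamma\vee\gamma'\}.
$$

**Theorem 5.2.** *Suppose Assumptions 1 and 2 hold, and either the regressors are strictly exogenous or Assumption 3 holds. Then, for every $c>0$,*

$$
\liminf_n\mathbb P\{T_n(\gamma_0)\le c\}\ge(1-e^{-c/2})^2,
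$$

*and the set $\{\gamma\in\Gamma:T_n(\gamma)\le c\}$ lies within $O_p(n^{-1})$ of $\gamma_0$.*

## 6 Conclusion

Neither normality nor strict exogeneity can simply be dropped from Hansen's conservativeness theorem. Normality can be weakened to strict sub-Gaussianity and no further. Strict exogeneity can be replaced by the absence of clustering at the threshold. Without the first restriction the worst-case coverage is $\{c/(c+4)\}^2$, and without the second it is zero.

All limits here are taken for a fixed data-generating process. We have not determined the exact worst case under random sampling. For a nominal 95% set, Corollary 1 and Remark 1 place it between 0.419 and 0.869.

## Appendix A Proofs

### A.1 Proofs for Section 2

Call a mark $h_t=h(x_t,e_t)$ *admissible* if $\mathbb E[h_t^2\mid q_t=\gamma]$ is bounded on $\Gamma$. The function $h$ may differ on the two sides of $\gamma_0$. The marks of $R_n$ are admissible, as are those of

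$$
W_n(\gamma)=\sum_{t=1}^n\left(|x_te_t|+|x_t|^2\right)\mathbf 1\{q_t\in\Delta(\gamma)\}.
$$

**Lemma A.1.** *Under Assumption 1, let $H_n(\gamma)=\sum_th_t\mathbf 1\{q_t\in\Delta(\gamma)\}$ have admissible marks. For every $\zeta>0$,*

$$
\lim_{B\to\infty}\limsup_n\ \mathbb P\left\{\sup_{|\gamma-\gamma_0|\ge B/n}\frac{|H_n(\gamma)-\mathbb EH_n(\gamma)|}{n|\gamma-\gamma_0|}>\zeta\right\}=0 .
$$

*Proof.* It suffices to treat $h\ge0$ and $\gamma=\gamma_0+r$ with $r>0$. Since $\sum_j\rho_j<\infty$, we have $\operatorname{Var}H_n(\gamma_0+r)\le Cnr$. The mean is Lipschitz in $r$ with constant $Cn$.

Fix $a\in(0,1)$ and take the grid $r_j=(1+a)^jB/n$, stopped at the endpoint of $\Gamma$. By Chebyshev's inequality, $|H_n-\mathbb EH_n|\le anr_j$ at all grid points, except on an event of probability at most $\sum_jC/(a^2nr_j)\le C/(a^3B)$. Off this event, monotonicity of $H_n$ gives $|H_n-\mathbb EH_n|\le Canr$ between grid points. Choose $a$ with $Ca<\zeta$ and let $B\to\infty$. ∎

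**Lemma A.2.** *In Lemma A.1, suppose that $\mathbb EH_n(\gamma)\le-2\kappa n|\gamma-\gamma_0|$ on $\Gamma$ for some $\kappa>0$. Let $\tilde H_n$ satisfy $|\tilde H_n-H_n|\le a_nW_n$ on $\Gamma$, where $a_n=o_p(1)$. Then*

$$
\lim_{B\to\infty}\liminf_n\ \mathbb P\left\{\tilde H_n(\gamma)\le-\kappa n|\gamma-\gamma_0|\text{ whenever }|\gamma-\gamma_0|\ge B/n\right\}=1, \tag{A.1}
$$

*and $\sup\tilde H_n=\sup H_n+o_p(1)=O_p(1)$.*

*Proof.* Since $\mathbb EW_n(\gamma)\le Cn|\gamma-\gamma_0|$, applying Lemma A.1 to $H_n$ and $W_n$ gives (A.1) for both $\tilde H_n$ and $H_n$. Both processes vanish at $\gamma_0$. With probability arbitrarily close to one, both suprema can therefore be restricted to $|\gamma-\gamma_0|\le B/n$. On this window, $\sup W_n$ and $\sup|H_n|$ have expectations at most $CB$. ∎

**Proof of Proposition 1.** The ergodic theorem and bracketing in $\gamma$ give, uniformly on $\Gamma$,

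$$
\frac1n\sum_tx_tx_t'\mathbf 1\{q_t\le\gamma\}\xrightarrow{p}M(\gamma),\qquad
\frac1n\sum_tx_te_t\mathbf 1\{q_t\le\gamma\}\xrightarrow{p}0 .
$$

By Assumption 1(vi), $\mathbb E[X_t(\gamma)X_t(\gamma)']$ is positive definite, and it is continuous in $\gamma$. Hence $\hat\theta(\gamma)$ converges uniformly to a continuous function equal to $\theta_0$ at $\gamma_0$. Also, $S_n(\gamma)/n$ converges uniformly to the continuous function $\sigma^2+Q(\gamma)$, where

$$
Q(\gamma)=\min_\theta\mathbb E\{X_t(\gamma_0)'\theta_0-X_t(\gamma)'\theta\}^2 .
$$

Suppose $Q(\gamma)=0$ for some $\gamma>\gamma_0$. Since $M(\gamma_0)>0$, the fitted slope in the lower regime must be $\beta+\delta$. Then $x_t'\delta=0$ almost surely on $\{\gamma_0<q_t\le\gamma\}$, contradicting Assumption 1(iv)–(v). The case $\gamma<\gamma_0$ follows in the same way from $M>M(\gamma_0)$. Thus $\gamma_0$ is the unique zero of $Q$.

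Uniformly over $\gamma\in\mathcal C_n(c)$,

$$
S_n(\gamma)\le(1+c/n)S_n(\hat\gamma)\le S_n(\gamma_0)+O_p(1). \tag{A.2}
$$

It follows that $\mathcal C_n(c)$, which contains $\hat\gamma$, shrinks to $\gamma_0$ in probability. Therefore

$$
a_n:=\sup\{|\hat\theta(\gamma)-\theta_0|:\gamma\in\mathcal C_n(c)\cup\{\gamma_0\}\}=o_p(1).
$$

Moving the threshold from $\gamma_0$ to $\gamma$ changes only the residuals with $q_t\in\Delta(\gamma)$. Expanding their squares shows that, for $|\theta-\theta_0|\le1$,

$$
|S_n(\theta,\gamma_0)-S_n(\theta,\gamma)-2\sigma^2R_n(\gamma)|\le C|\theta-\theta_0|\,W_n(\gamma).
$$

Taking first $\theta=\hat\theta(\gamma_0)$ and then $\theta=\hat\theta(\gamma)$ yields, with probability tending to one,

$$
\begin{aligned}
S_n(\gamma_0)-S_n(\gamma)&\ge2\sigma^2R_n(\gamma)-Ca_nW_n(\gamma),&&\gamma\in\Gamma,\\
S_n(\gamma_0)-S_n(\gamma)&\le2\sigma^2R_n(\gamma)+Ca_nW_n(\gamma),&&\gamma\in\mathcal C_n(c).
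\end{aligned}\tag{A.3}
$$

Finally,

$$
\mathbb ER_n(\gamma)=-\frac n{2\sigma^2}\int_{\Delta(\gamma)}\delta'D(v)\delta\,f(v)\,dv\le-2\kappa n|\gamma-\gamma_0|
$$

for some $\kappa>0$. Here we use that $\Gamma$ is bounded and that the integrand is nonnegative and bounded away from zero near $\gamma_0$. Lemma A.2 and (A.3) give $S_n(\gamma_0)-S_n(\hat\gamma)=2\sigma^2\sup R_n+o_p(1)=O_p(1)$. The first claim follows from $S_n(\hat\gamma)/n\xrightarrow{p}\sigma^2$. The second follows from (A.1)–(A.3). ∎

### A.2 Proofs for Section 3

We use two classical inequalities.

- **Ville (1939).** A nonnegative supermartingale starting at one reaches $e^u$ with probability at most $e^{-u}$.
- **Dubins and Savage (1965).** If $Y_j$ are martingale differences with finite conditional variances $v_j$, then for $a,u>0$,
$$\mathbb P\Big\{\sum_{j\le k}Y_j\ge u+a\sum_{j\le k}v_j\text{ for some }k\Big\}\le\frac1{1+au}.$$

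The next lemma is the standard Lundberg lower bound; see Asmussen and Albrecher (2010).

**Lemma A.3.** *Let $L$ be the supremum of a random walk starting at zero, with i.i.d. increments $\xi$. Suppose $\mathbb E\xi<0$ and $1<\mathbb Ee^{\lambda\xi}\le\infty$ for some $\lambda>0$. Then there are $\lambda_0\in(0,\lambda)$ and $K>0$ such that $\mathbb P(L>u)\ge e^{-\lambda_0(u+K)}$ for all $u>0$.*

*Proof.* Choose $K>0$ with $\mathbb Ee^{\lambda(\xi\wedge K)}>1$. Since $\xi\wedge K$ has negative mean, $\mathbb Ee^{\lambda_0(\xi\wedge K)}=1$ for some $\lambda_0\in(0,\lambda)$. Let $Y_k$ be the walk with increments $\xi\wedge K$, and let $\tau$ be its first passage time above $u$. The martingale $e^{\lambda_0Y_{k\wedge\tau}}$ is bounded by $e^{\lambda_0(u+K)}$ and tends to zero on $\{\tau=\infty\}$. Hence $1\le e^{\lambda_0(u+K)}\mathbb P(\tau<\infty)\le e^{\lambda_0(u+K)}\mathbb P(L>u)$. ∎

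We next describe the design used in Theorems 3.1(ii) and 3.3. Take $\gamma_0=0$ and $\Gamma=[-1/2,1/2]$. Fix an integer $m\ge1$ and $\pi,\omega\in(0,1/2)$. Let $\{I_t\}$, $\{U_t\}$ and $\{\varepsilon_t\}$ be independent i.i.d. sequences, with $I_t\sim\text{Bernoulli}(\pi)$ and $U_t\sim\text{Unif}(-1,1)$.

Call $\tau$ a *start* if $I_\tau=1$. If $\{t-m+1,\dots,t\}$ contains a start, let $\tau$ be the latest one. We then say that $t$ is member $j=t-\tau+1$ of run $\tau$, and set

$$
q_t=U_\tau(1+\omega a_t), \tag{A.4}
$$

where $a_t\in(-1,1)$ will be specified below. Otherwise set $q_t=3+U_t$. A run is *complete* if it has $m$ members, all in $\{1,\dots,n\}$.

**Lemma A.4.** *There are events $G_n$, determined by $\{(I_t,U_t)\}$, with $\liminf_n\mathbb P(G_n)\ge1-2m\pi-4\omega$ and the following property. On $G_n$, whatever the values of $a_t$, the $m$ observations nearest to zero on each side form a complete run and lie in the interior of $\Gamma$. These two runs are determined by $\{(I_t,U_t)\}$.*

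*Proof.* Among the starts in $\{2-m,\dots,n\}$, let $U_{(1)}<U_{(2)}$ be the two smallest positive values of $U_\tau$. With probability tending to one, they exist and $U_{(1)}<1/3$. Their ratio is uniform on $(0,1)$. Thus $(1+\omega)U_{(1)}<(1-\omega)U_{(2)}$ with limiting probability at least $1-2\omega$. In that case the first run lies nearer to zero than every other positive observation.

Given $\{I_t\}$, the start attaining $U_{(1)}$ is uniformly distributed over all starts, by exchangeability. The fraction of starts with complete runs converges to $(1-\pi)^{m-1}\ge1-m\pi$. The same argument applies on the negative side, and a union bound finishes the proof. ∎

**Proof of Theorem 3.1.** (i) Condition on all regressors, and order the observations on each side by distance from $\gamma_0$, breaking ties by time. On each side, the values of $R_n$ are zero or partial sums of the form (3.1). The two sides use independent errors. Hence $\mathbb P(\sup R_n\le u)\ge\{1-\psi_F(u)\}^2$ for every $n$ and $u>0$. Apply Proposition 1 and let $u\uparrow c/2$.

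(ii) Fix weights $w_1,\dots,w_m$, not all zero. For member $j$ of a run, take $a_t=j/(m+1)$ in (A.4) and $x_t=\sigma w_j\operatorname{sgn}(q_t)$. Take $x_t=1$ outside runs, and let $\delta=1$. Then member $j$ has $z_t=w_j$, and the members lie at increasing distances from zero.

The process is stationary and finitely dependent, and $x_t$ is bounded. The functions $f$, $D$ and $V=\sigma^2D$ are positive constants on $\Gamma$, and $0<M(\gamma)<M$ there. The process therefore belongs to $\mathcal P(F)$.

Let $Y=\max_{k\le m}\sum_{j\le k}(w_j\varepsilon_j-w_j^2/2)$. Conditionally on the regressors, on $G_n$, the variable $\sup R_n$ is at least the larger of two independent copies of $Y$. By Proposition 1, for every $h>0$,

$$
\limsup_n\mathbb P\{LR_n(\gamma_0)\le c\}\le\mathbb P(Y\le c/2+h)^2+2m\pi+4\omega .
$$

Let $h\downarrow0$. Choose the weights so that $\mathbb P(Y>c/2)$ is close to $\psi_F(c/2)$, and then choose $\pi$ and $\omega$ small. ∎

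**Proof of Theorem 3.2.** Write $\xi(z)=z\varepsilon-z^2/2$.

(i) If $s_F<\infty$, then $\mathbb Ee^{\xi(z)/s_F}\le1$ for every $z$, and Ville's inequality gives $\psi_F(u)\le e^{-u/s_F}$. The Dubins–Savage inequality with $a=1/2$ gives $\psi_F(u)\le2/(2+u)$.

For the lower bound, take one weight $z$ followed by $m$ weights equal to $\sqrt{T/m}$. By Donsker's theorem, the partial sums over the last $m$ steps converge to $\mathbb B(t)-t/2$ on $[0,T]$, where $\mathbb B$ is a Brownian motion. The supremum of this process over $[0,\infty)$ is standard exponential. Conditioning on the first step and using Fatou's lemma, as $m\to\infty$ and then $T\to\infty$, we obtain

$$
\psi_F(u)\ge e^{-u}\,\mathbb Ee^{\xi(z)\wedge u}\qquad\text{for every }z\in\mathbb R. \tag{A.5}
$$

Taking $z=0$ completes the proof of (i).

(ii) Let $0<s<s_F$, and choose $\lambda\ne0$ with $\mathbb Ee^{\lambda\varepsilon}>e^{s\lambda^2/2}$. For $z=s\lambda$, we have $\mathbb Ee^{\xi(z)/s}>1$ and $\mathbb E\xi(z)<0$. Lemma A.3, with all weights equal to $z$, gives $\liminf_{u\to\infty}u^{-1}\log\psi_F(u)\ge-1/s$. Let $s\uparrow s_F$ and use (i).

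(iii) For fixed $u>0$,

$$
\Big|e^{v\wedge u}-\sum_{j=0}^4v^j/j!\Big|\le C\min(v^4,|v|^5),\qquad v\in\mathbb R.
$$

Substitute $v=\xi(z)$. Since $\mathbb E\varepsilon^4<\infty$, dominated convergence gives, as $z\to0$,

$$
\mathbb Ee^{\xi(z)\wedge u}=1+\frac{\mathbb E\varepsilon^3}6z^3+\frac{\mathbb E\varepsilon^4-3}{24}z^4+o(z^4).
$$

Under either hypothesis, this exceeds one for some small $z$ of suitable sign. Now apply (A.5).

(iv) We use the bold-play idea behind the sharpness of the Dubins–Savage bound, with a single error distribution and nonrandom weights. Let $\varepsilon=b$ with probability $1/(1+b^2)$ and $\varepsilon=-1/b$ otherwise. Fix $u<r_0<K$ and take $b>\sqrt{2K}$. As long as $r_k\le K$, define

$$
z_{k+1}=b-\sqrt{b^2-2r_k},\qquad r_{k+1}=r_k+z_{k+1}/b+z_{k+1}^2/2 .
$$

Let $m$ be the first index with $r_m>K$. If the first $k<m$ errors equal $-1/b$, the $k$th partial sum is $r_0-r_k$. Since $bz_{k+1}-z_{k+1}^2/2=r_k$, an error equal to $b$ at the next step takes the sum to $r_0>u$. Hence

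$$
\psi_F(u)\ge1-(1+b^{-2})^{-m}.
$$

As $b\to\infty$, uniformly in $k<m$, we have $r_{k+1}-r_k=b^{-2}(r_k+r_k^2/2)\{1+o(1)\}$. The function $\ell(r)=\log\{r/(r+2)\}$ has derivative $1/(r+r^2/2)$. Each step therefore raises $\ell(r_k)$ by $b^{-2}\{1+o(1)\}$, and $m/b^2\to\ell(K)-\ell(r_0)$. It follows that

$$
\sup_F\psi_F(u)\ge1-\frac{r_0}{r_0+2}\cdot\frac{K+2}K .
$$

Let $K\to\infty$ and $r_0\downarrow u$. The reverse inequality is in (i). ∎

**Proof of Theorem 3.3.** Use (A.4) with $x_t=1$ and standard normal $\varepsilon_t$, and put $d=\delta/\sigma$. Member $i$ of run $\tau$ has mark

$$
\xi_i=\operatorname{sgn}(U_\tau)\,d\,\varepsilon_{\tau+i-1}-d^2/2 .
$$

Let $s_i=1$ if $\xi_i>0$ and $s_i=-1$ otherwise. For member $j$, set $a_t=\sum_{i=1}^{j-1}2^{-i}s_i$.

The value $q_t$ involves only errors dated before $t$, so Assumption 2 holds. The process is stationary and finitely dependent. Given $\{I_t\}$, the variable $a_t$ is independent of $U_\tau$, by symmetry of the normal distribution. Since $1+\omega a_t>1/2$, the density $f$ is a positive constant on $\Gamma$. Also $D=1$, $V=\sigma^2$, and $0<M(\gamma)<M=1$ on $\Gamma$. Thus Assumption 1 holds.

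For members $i<j$ of a run, the difference between their values of $a_t$ is $\sum_{l=i}^{j-1}2^{-l}s_l$, which has the sign of $s_i$. A member with a positive mark is therefore nearer to zero than all later members. A member with a nonpositive mark is farther from zero than all later members. It follows that, in order of distance from zero, all positive marks in a run precede all nonpositive ones.

On $G_n$, this gives $\sup R_n\ge\sum_{i=1}^m(\xi_i\vee0)$ for the run nearest to zero on the right. Given $\{(I_t,U_t)\}$, its marks are i.i.d. $N(-d^2/2,d^2)$. By Proposition 1,

$$
\limsup_n\mathbb P\{LR_n(\gamma_0)\le c\}\le\mathbb P\Big\{\sum_{i=1}^m(\xi_i\vee0)\le c\Big\}+2m\pi+4\omega .
$$

The first term tends to zero as $m\to\infty$. Choose $m$ large, and then $\pi$ and $\omega$ small. ∎

For the remaining results, fix $B>0$. Let $N_n$ be the point process of the triples $(n(q_t-\gamma_0),d_t,\varepsilon_t)$, $t\le n$, that lie in $[-B,B]\times\mathbb R^2$. Let $\mu_n$ be its mean measure. The next lemma uses the blocking argument of Leadbetter, Lindgren and Rootzén (1983).

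**Lemma A.5.** *Suppose Assumptions 1 and 3 hold, and $\mu_n\to\mu$ weakly along a subsequence. Along that subsequence, $N_n$ converges in distribution to a Poisson process with mean measure $\mu$. Moreover, $\sup_{|\gamma-\gamma_0|\le B/n}R_n(\gamma)$ converges in distribution to the same functional of that process. This also holds if $z\varepsilon-z^2/2$ is replaced by any continuous function of $(z,\varepsilon)$.*

*Proof.* Let $A_t=\{|q_t-\gamma_0|\le B/n\}$, so that $\mathbb P(A_t)\le C/n$. Take a bounded continuous $\phi\ge0$. On $A_t$, let $b_t$ be the value of $1-e^{-\phi}$ at the $t$th triple, and let $b_t=0$ otherwise. Then $n\mathbb Eb_t\to\Lambda:=\int(1-e^{-\phi})\,d\mu$.

For fixed $k$ and $l$, split the sample into $k$ blocks of length $r=\lfloor n/k\rfloor-l$, separated by gaps of length $l$. Discarding the other observations changes $\mathbb E\prod_t(1-b_t)$ by $o(1)$. Treating the blocks as independent changes it by at most $k\rho_l$. Within a block,

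$$
\Big|\mathbb E\prod_{t=1}^r(1-b_t)-1+r\mathbb Eb_1\Big|\le r\sum_{j=1}^r\mathbb P(A_0\cap A_j).
$$

For $j\le J$, with $J$ fixed, Assumption 3 gives $\mathbb P(A_0\cap A_j)=o(1/n)$. For $j>J$, use $\mathbb P(A_0\cap A_j)\le\mathbb P(A_0)^2+\rho_j\mathbb P(A_0)$. Letting $n\to\infty$ and then $J\to\infty$ bounds the right side by $C/k^2$. Letting $l\to\infty$ and then $k\to\infty$ yields $\mathbb E\prod_t(1-b_t)\to e^{-\Lambda}$.

Convergence of these Laplace functionals implies convergence of the point processes in the weak topology (Daley and Vere-Jones, 2008, Section 11.1). The first marginal of $\mu$ is $f(\gamma_0)$ times Lebesgue measure. The limit therefore has finitely many points, with distinct nonzero first coordinates. The maximal partial sum is continuous at every such configuration. ∎

**Proof of Theorem 3.4.** By Assumption 2, $\mu_n$ is the product of $F$ and a measure on the first two coordinates. The latter measures have bounded mass and are tight, by Assumption 1(iii). Every subsequence thus has a further subsequence along which $\mu_n$ converges to a product of the same form.

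In the limiting Poisson process, the error coordinates are i.i.d. with distribution $F$ and independent of the other coordinates. As in the proof of Theorem 3.1(i), its maximal partial sum is at most $u$ with probability at least $\{1-\psi_F(u)\}^2$. By Lemma A.5, for $0<u<u'<c/2$,

$$
\liminf_n\mathbb P\Big\{\sup_{|\gamma-\gamma_0|\le B/n}R_n(\gamma)<u'\Big\}\ge\{1-\psi_F(u)\}^2 .
$$

Let $B\to\infty$ using (A.1), apply Proposition 1, and let $u\uparrow c/2$. The remaining claims follow from Theorem 3.2(i). ∎

### A.3 Proofs for Section 5

**Proof of Theorem 5.1.** By Assumption 4, $\mu_n$ converges to the product of $f(\gamma_0)$ times Lebesgue measure and the law of $(d,\varepsilon)$ under $\nu$. As $B\to\infty$, the maximal partial sum of the limiting process increases to $L_+\vee L_-$. Lemma A.5, (A.1) and Proposition 1 give the limit distribution.

The bounded conditional fourth moments imply uniform integrability of $d_t^2$ and $d_t^2\varepsilon_t^2$ under the conditional laws. Hence $\mathbb E[d\varepsilon]=0$ and $\mathbb Ed^2=\delta'D(\gamma_0)\delta/\sigma^2>0$, so $\mathbb E\xi_\pm<0$. This also justifies the second equality in (5.2).

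If both exponential moments are at most one, Ville's inequality gives $\mathbb P(L_\pm\ge\eta^2c/2)\le e^{-c/2}$. Independence of $L_+$ and $L_-$ then yields (5.1). If one of them exceeds one, Lemma A.3 gives, for some $\lambda_0<\eta^{-2}$,

$$
\liminf_n\mathbb P\{LR_n(\gamma_0)/\hat\eta^2>c\}\ge e^{-\lambda_0(\eta^2c/2+K)} .
$$

For all large $c$, this exceeds $2e^{-c/2}$, and hence exceeds $1-(1-e^{-c/2})^2$. ∎

**Proof of Corollary 2.** Conditioning on $x$ gives

$$
\mathbb Ee^{\xi_\pm/\eta^2}=\mathbb E\exp\left[\frac{d^2\{v(x)-\eta^2\}}{2\eta^4}\right].
$$

The exponent has mean zero by (5.2). By Jensen's inequality the expectation is at least one, with equality if and only if $d^2\{v(x)-\eta^2\}=0$ almost surely. By (5.2), this is equivalent to the stated condition. ∎

**Proof of Theorem 5.2.** We first record three properties of $g$. Write $\lambda=\lambda(z)$. Since $(1-s+s^2/2)(1+s+s^2/2)\ge1$,

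$$
\mathbb Ee^{g(z,\varepsilon)}\le(1+\lambda^2/2)e^{-\lambda^2/2}\le1. \tag{A.6}
$$

By Jensen's inequality and $|\lambda|\le1/2$,

$$
\mathbb Eg(z,\varepsilon)\le\log(1+\lambda^2/2)-\lambda^2/2\le-\lambda^4/10. \tag{A.7}
$$

Finally, $\chi(s)\ge s-s^2/2$ gives

$$
\mathbb Eg(z,\varepsilon+z)\ge\lambda z-\frac{\lambda^2(2+z^2)}2=\frac{z^4}{2(1+z^2)^2}. \tag{A.8}
$$

For $\gamma$ near $\gamma_0$, the conditional second moment of $d_t$ given $q_t=\gamma$ is bounded away from zero, and its conditional fourth moment is bounded. By the Paley–Zygmund and Markov inequalities, $|d_t|$ then lies in a fixed compact subset of $(0,\infty)$ with conditional probability bounded away from zero. Define

$$
H_n^0(\gamma)=\sum_tg(z_t,\varepsilon_t)\mathbf 1\{q_t\in\Delta(\gamma)\},\qquad
H_n^1(\gamma)=-\sum_tg(-z_t,\varepsilon_t-z_t)\mathbf 1\{q_t\in\Delta(\gamma)\}.
$$

By (A.7) and (A.8), both satisfy the drift condition of Lemma A.2. The functions $\chi$ and $\lambda$ are 1-Lipschitz and vanish at zero, so the marks are admissible. For the same reason, replacing $(\theta_0,\sigma)$ by the consistent estimator $(\hat\theta,\hat\sigma)$ changes each mark by at most $a_n(|x_te_t|+|x_t|^2)$, for a common $a_n=o_p(1)$.

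Lemma A.2 now gives $T_n(\gamma_0)=2\sup H_n^0+o_p(1)$. By (A.6) and Ville's inequality, the partial sums of $g(z_j,\varepsilon_j)$ for any nonrandom weights exceed $u$ with probability at most $e^{-u}$. The proofs of Theorems 3.1(i) and 3.4 therefore apply with $e^{-u}$ in place of $\psi_F(u)$. This proves the coverage claim.

For the rate, take $\gamma'=\gamma_0$ in the definition of $T_n(\gamma)$. For $q_t\in\Delta(\gamma)$, the pair $(\hat z_t(\gamma),\hat\varepsilon_t(\gamma))$, evaluated at the true slopes and variance, equals $(-z_t,\varepsilon_t-z_t)$. Hence

$$
T_n(\gamma)\ge-2\{H_n^1(\gamma)+a_nW_n(\gamma)\}.
$$

By (A.1), with probability arbitrarily close to one for large $B$ and $n$, we have $T_n(\gamma)\ge2\kappa n|\gamma-\gamma_0|>c$ whenever $|\gamma-\gamma_0|\ge B/n$. ∎
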